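\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cbar}{\overline{c}}
\newcommand{\rlow}{\underline{r}}

\title{Upper Censorship under Heterogeneous Consumer Search:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hwang and Hwang (2025) study firms that compete through information disclosure for consumers with heterogeneous search costs. Their main theorem says that upper-censorship equilibria exist, remain equilibria when the threshold is lowered, and are the only symmetric equilibria that survive as the number of firms grows. We give a short, self-contained proof based on a counting identity for demand, two explicit deviations, and a comparison of exponential rates. Two clauses of the original statement are false for some cost distributions: that a largest equilibrium threshold exists, and a footnote saying that the limit is reached with finitely many firms. We determine exactly when each clause holds and prove it in all those cases.
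\end{abstract}

\section{Introduction}

A seller who controls what a visitor learns about its product has two ways to make a sale. It can offer news good enough to end her search, or it can hope that she returns after seeing its rivals. The first favors pooling information and the second favors revealing it. When consumers differ in their search costs, both motives operate at once. Which disclosure policies can then persist in a large market?

\citet{HH}, henceforth HH, answer this question in their Theorem~1. The surviving policies are \emph{upper censorship}: match values below a threshold are revealed, and the rest are pooled. The equilibrium thresholds form an interval starting at zero. Their proof begins with the existence and structure of an optimal dual price function. It then studies equilibria separately below the reservation values, among them, and at the top of the support. A differential equation shows that the threshold can be lowered, and a four-case analysis of the cost distribution produces the largest threshold.

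Our main contribution is a proof that needs none of these steps. Uniqueness comes from one observation. Where the feasibility constraint is slack, a firm can move a little probability in any mean-preserving way. Its demand must therefore be affine across any three signals that it uses there. For a fixed strategy, the deviation from collinearity at three such signals below the top of the support is a constant, plus a positive multiple of $np^{n-1}$, plus $O(p^n)$. Here $n$ is the number of firms and $0<p<1$. This can vanish for only finitely many $n$. So the only pooled signal is the highest one, and the strategy is upper censorship. The argument does not depend on where the signals lie relative to the reservation values, and it requires no differentiability of the strategy.

That the threshold can be lowered follows from a counting identity. The average gain in demand from signals above $x$ is proportional to the mass of consumers who keep searching at $x$, times the probability that at least two firms beat $x$. The largest threshold is then defined as a supremum and needs no construction.

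Finally, the argument shows that the original statement needs two corrections. First, for an explicit class of cost distributions, including all those with strictly decreasing density, the interval of limit thresholds does not contain its right endpoint. For every other cost distribution we prove the body of the theorem exactly as HH state it. Second, a footnote to the theorem says that, under an additional assumption, all equilibria are upper censorship once $n$ is large. Under that assumption, we show that this is true if and only if the average density of search costs is minimized at zero.

\subsection{Related Literature}

The closest work is HH, and theirs is the only earlier proof of the theorem that we know. We take from it the model, the demand function, the function $\phi$ that certifies an upper-censorship equilibrium, the conditions (A1)--(A3) on search costs, and the convexity estimate in Appendix~\ref{app:large}. Each is derived again here. To our knowledge, the three-point argument, the use of the counting identity, and the two corrections are new.

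Our tools come from single-sender persuasion. Describing feasibility by integrated distribution functions follows \citet{GK}. Certifying optimality by a convex majorant is the easy direction of \citet{DM}; we do not use their theorem that such a majorant exists. Lemma~\ref{lem:spread} is the concavification of \citet{KG}, applied on an interval where feasibility does not bind. This local view is related to the bi-pooling results of \citet{KMS} and \citet{ABSY}, and is explicit in \citet{KMSW}. Conditions under which a single sender chooses upper censorship are given by \citet{KMZ}.

Among models with competing senders, \citet{HKB} show that frictionless markets with many firms have full disclosure. Step~2 of Appendix~\ref{app:finite-yes} adapts the frictionless reasoning, as HH also do. \citet{AW} study a common search cost, and \citet{BK} study two cost types, one of which searches for free. \citet{DFQW} develop dual certificates for information provided before search. These papers concern different games and do not contain the theorem proved here.

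Sections~\ref{sec:model} and~\ref{sec:prelim} set up the game and compute demand. Section~\ref{sec:eq} states the theorem and explains the argument, Section~\ref{sec:disc} presents the two corrections, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:main} proves the theorem. Appendix~\ref{app:finite} treats the footnote and is not used in that proof.

\section{Model}\label{sec:model}

There are $n\ge2$ firms and a unit mass of consumers. Match values are independent draws from a distribution $F$ with mean $\mu$, whose density $f$ is positive and continuously differentiable on $[0,1]$. Search costs are drawn from a distribution $H$ with a positive continuous density on $[0,\cbar]$, where $0<\cbar<\mu$.\footnote{HH also assume that this density is continuously differentiable and piecewise monotone. We use neither assumption. Their theorem, like ours, concerns the case in which the lowest search cost is zero.} We set $H=1$ beyond $\cbar$ and write $h$ for the \emph{right} derivative of $H$, so that $h=0$ on $[\cbar,\infty)$. The \emph{average density} is
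\[
S(c):=H(c)/c\quad(c>0),\qquad S(0):=h(0).
\]
It is continuous, and its right derivative at $c>0$ is $(h(c)-S(c))/c$.

Each firm chooses a distribution $G$ of posterior means, called \emph{signals}. We use the same letter for a distribution function and its measure. Put
\[
c_G(x):=\int_x^1(1-G(t))\,dt=\int (y-x)^+\,dG(y),\qquad k:=\max\supp G .
\]
The distribution $G$ is \emph{feasible} if it is a mean-preserving contraction of $F$, that is, if $c_G\le c_F$ with equality at $0$.

Consumers visit firms in uniformly random order, pay their search cost at each visit, and have perfect recall. They see a firm's choice only when they visit it, and they keep their conjecture about unvisited firms. Each firm maximizes its sales. Let $D(x;G)$ be the probability that a firm sells after sending signal $x$, when its rivals use $G$ and consumers expect $G$. A feasible $G$ is a (symmetric) \emph{equilibrium} if it maximizes $\int D(x;G)\,dG'(x)$ over feasible $G'$.

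Let $E_n$ be the set of equilibria. As in HH (Appendix~B.4), limits of these sets are set-theoretic: $\lim_n E_n=E$ means that each $G\in E$ lies in $E_n$ for all large $n$, and each $G\notin E$ lies in only finitely many $E_n$.

\section{Preliminary Analysis}\label{sec:prelim}

\subsection{Consumers}

A consumer with cost $c>0$ has a reservation value $r(c)\in(0,k)$, defined by $c_G(r(c))=c$ \citep{W}. She buys at the first signal that is at least $r(c)$. If there is none, she buys from a firm with the highest signal, breaking ties uniformly. Thus a mass $H(c_G(x))$ of consumers would continue after signal $x$.

\subsection{Firms}

Let $T(x)$ be the probability that $x$ wins against $n-1$ independent draws from $G$. It equals $G(x)^{n-1}$ unless $x$ is an atom of $G$, in which case it is strictly smaller. A consumer with cost $c$ buys from a firm with signal $x$ with probability
\[
D^c(x)=T(x)\quad\text{if }x<r(c),\qquad
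D^c(x)=\frac1n\sum_{j=0}^{n-1}G(r(c)-)^j\quad\text{if }x\ge r(c),
\]
the latter being the probability that she reaches the firm. We work with the rescaled demand $u=u_n:=nD(\cdot\,;G)$. Integrating over $c$ and substituting $c=c_G(t)$ gives
\begin{equation}\label{eq:demand}
u(x)=nT(x)H(c_G(x))+\int_0^x\bigl(1-G(t)^n\bigr)h(c_G(t))\,dt .
\end{equation}
The function $u$ is nondecreasing, and constant on $[k,1]$. At an atom $x<k$ we have $u(x)<u(x+)$. If there is no such atom, then $u$ is continuous, because $H(c_G(k))=0$.

Define
\[
\psi(p)=\psi_n(p):=1-p^n-np^{n-1}(1-p).
\]
Then $\psi(G(x))$ is the probability, familiar from auction theory, that the second highest of $n$ signals exceeds $x$. The function $\psi$ decreases strictly from $1$ to $0$ on $[0,1]$, and $\psi_n(p)\to1$ for each $p<1$.

\begin{lemma}[Counting identity]\label{lem:id}
If $x<k$ is not an atom of $G$, then
\[
\int_{(x,1]}\bigl(u(y)-u(x)\bigr)\,dG(y)=\psi(G(x))\,H(c_G(x)).
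\]
\end{lemma}

\begin{proof}
Consumers with $r(c)\le x$ contribute nothing, since $D^c$ is constant on $[x,1]$. The others have mass $H(c_G(x))$. Each of them buys at a signal above $x$ exactly when some firm has one, so symmetry gives $n\int_{(x,1]}D^c\,dG=1-G(x)^n$. Subtracting $nD^c(x)(1-G(x))=nG(x)^{n-1}(1-G(x))$ leaves $\psi(G(x))$.
\end{proof}

If, in addition, all the mass above $x$ sits at $k$, we can divide by $c_G(x)=(1-G(x))(k-x)$ to obtain
\begin{equation}\label{eq:chord}
\frac{u(k)-u(x)}{k-x}=\psi(G(x))\,S(c_G(x)).
\end{equation}

\section{Equilibrium}\label{sec:eq}

For $a\in[0,1)$, the \emph{upper censorship} $U_a$ agrees with $F$ on $[0,a]$ and puts the remaining mass at $k_a:=\mathbb E_F[v\mid v\ge a]$. Set $U_1:=F$. Call a cost $c$ \emph{admissible} if
\begin{enumerate}[label=(A\arabic*),leftmargin=4em]
\item $S(t)\ge S(c)$ for all $t\in[0,c]$;
\item $h$ is nonincreasing on $[c,\infty)$;
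\item $h(c)<S(c)$.
\end{enumerate}
Let $A:=\{0\}\cup\{a\in(0,1):c_F(a)\text{ is admissible}\}$ and $a^M:=\sup A$.

Because (A3) is strict, the supremum may not be attained. Call $H$ \emph{exceptional} if some $c_0\in[0,\cbar)$ satisfies (A1), (A2), and $S(c_0)=h(c_0)>h(c)$ for all $c>c_0$.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every $n$, $U_0\in E_n$. If $U_a\in E_n$, then $U_b\in E_n$ for all $b<a$.
\item $\lim_n E_n=\{U_a:a\in A\}$. For each $a\in A$, we have $\{U_b:b\le a\}\subseteq E_n$ for all large $n$.
\item If $H$ is not exceptional, then $A=[0,a^M]$ and $a^M<1$. If $H$ is exceptional, then $A=[0,a^M)$ and $a^M=c_F^{-1}(c_0)$.
\end{enumerate}
\end{theorem}

Part (a) is Theorem~1(a) of HH. When $H$ is not exceptional, parts (b) and (c) give their Theorem~1(b): for some $a^M<1$, the set $\{U_a:a\le a^M\}$ is the limit of $E_n$ and is contained in $E_n$ for all large $n$. When $H$ is exceptional, they show that no such number exists, and that the right endpoint must be removed.

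To see why (a) holds, note that in an equilibrium $U_a$ demand is convex across the signals in use. So its slope at any $x\le a$ is at most its average slope above $x$, which by Lemma~\ref{lem:id} equals $\psi(F(x))S(c_F(x))$. By \eqref{eq:chord}, this is also the slope from $x$ to the pooled signal when the threshold is lowered to $x$. This one inequality supplies the equilibrium conditions for the lower threshold.

\paragraph{Maximally Informative Equilibrium}
HH give a closed form for $a^M$ under the following condition, which is their Assumption~1.

\begin{assumption}\label{ass}
The minimum $m:=\min_{[0,\cbar]}S$ is attained at some $c^M<\cbar$.
\end{assumption}

Their formula follows at once. If some $c<\cbar$ were admissible, so would be every cost in $[c,\cbar]$, because $A$ is an interval. By (A3), $S$ would decrease strictly on $[c,\cbar]$, and by (A1), $\cbar$ would be its only minimizer. Assumption~\ref{ass} excludes this. For $c\ge\cbar$, conditions (A2) and (A3) are automatic and (A1) reads $1/c\le m$. Hence $A$ is closed, $H$ is not exceptional, and
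\begin{equation}\label{eq:aM}
c_F(a^M)=\min\{\mu,1/m\}.
\end{equation}

\paragraph{Uniqueness}
Below the top of the support, \eqref{eq:demand} writes demand as a function independent of $n$ plus a correction of order $nG(x)^{n-1}$. Signals at different quantiles have corrections that decay at different exponential rates. An exact linear relation among their demands therefore cannot hold for infinitely many $n$. But a firm that spreads mass over several signals where feasibility is slack needs just such a relation in order to be indifferent. Nor can it concentrate that mass at one signal below the top, since it would gain by breaking the resulting ties. This leaves upper censorship.

\section{Extensions and Discussions}\label{sec:disc}

\paragraph{The largest threshold}
Suppose that the density is strictly decreasing on $[0,\cbar]$; for example, it may equal $(3\cbar-2c)/(2\cbar^2)$. This example satisfies the standing assumptions of HH. It is exceptional with $c_0=0$, so
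\[
\lim_n E_n=\{U_a:a<1\}.
\]
Full disclosure is never an equilibrium, but large markets support equilibria arbitrarily close to it. The formula in Theorem~2(d) of HH also returns the value $1$ in this example, although their Theorem~1 asserts $a^M<1$. The endpoint can be missing at an interior threshold as well: take a density that is constant on $[0,c_0]$ and strictly decreasing afterwards.

\paragraph{Large finite markets}
Theorem~\ref{thm:main} eliminates each fixed $G$ that is not upper censorship. It leaves room for other equilibria that change with $n$. The footnote to Theorem~1 of HH states that, under Assumption~\ref{ass}, there are none for large $n$. The next result gives the exact scope of that statement.

\begin{proposition}\label{prop:finite}
Suppose Assumption~\ref{ass} holds.
\begin{enumerate}[label=(\alph*)]
\item If $m=h(0)$, then $E_n=\{U_a:a\le a^M\}$ for all large $n$.
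\item If $m<h(0)$, then for all large $n$ some equilibrium is not upper censorship.
\end{enumerate}
\end{proposition}

Uniform search costs fall under (a). For an instance of (b), let $H(c)=t-t^2+t^3$ with $t=c/\cbar$. Its density is positive, and $S(c)=(1-t+t^2)/\cbar$ is minimized only at $\cbar/2$. In the additional equilibria, firms sometimes send signals that stop only the consumers with high search costs.

\section{Conclusion}\label{sec:concl}

The selection of upper censorship in large search markets rests on a simple fact: a fixed strategy cannot keep firms indifferent among a continuum of pooled signals at infinitely many market sizes. The shape of the cost distribution plays no role in this step. It determines which thresholds survive, whether the largest is attained, and whether other equilibria exist at each finite market size.

\begin{thebibliography}{99}

\bibitem[Arieli et~al.(2023)]{ABSY}
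Arieli, I., Babichenko, Y., Smorodinsky, R., \& Yamashita, T. (2023). Optimal persuasion via bi-pooling. \emph{Theoretical Economics}, 18, 15--36.

\bibitem[Au and Whitmeyer(2023)]{AW}
Au, P.~H., \& Whitmeyer, M. (2023). Attraction versus persuasion: Information provision in search markets. \emph{Journal of Political Economy}, 131, 202--245.

\bibitem[Boleslavsky and Krasteva(2025)]{BK}
Boleslavsky, R., \& Krasteva, S. (2025). Limits of disclosure in search markets. arXiv:2506.06319.

\bibitem[Du et~al.(2026)]{DFQW}
Du, Z., Fu, H., Qin, Y., \& Wang, Z. (2026). Algorithmic information design for searchers with uncertain alternatives. arXiv:2606.03527.

\bibitem[Dworczak and Martini(2019)]{DM}
Dworczak, P., \& Martini, G. (2019). The simple economics of optimal persuasion. \emph{Journal of Political Economy}, 127, 1993--2048.

\bibitem[Gentzkow and Kamenica(2016)]{GK}
Gentzkow, M., \& Kamenica, E. (2016). A Rothschild--Stiglitz approach to Bayesian persuasion. \emph{American Economic Review}, 106(5), 597--601.

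\bibitem[Hwang and Hwang(2025)]{HH}
Hwang, D., \& Hwang, I. (2025). Competitive information disclosure with heterogeneous consumer search. arXiv:2504.04659.

\bibitem[Hwang, Kim, and Boleslavsky(2026)]{HKB}
Hwang, I., Kim, K., \& Boleslavsky, R. (2026). Competitive advertising and pricing. \emph{Review of Economic Studies}.

\bibitem[Kamenica and Gentzkow(2011)]{KG}
Kamenica, E., \& Gentzkow, M. (2011). Bayesian persuasion. \emph{American Economic Review}, 101, 2590--2615.

\bibitem[Kleiner et~al.(2021)]{KMS}
Kleiner, A., Moldovanu, B., \& Strack, P. (2021). Extreme points and majorization: Economic applications. \emph{Econometrica}, 89, 1557--1593.

\bibitem[Kleiner et~al.(2024)]{KMSW}
Kleiner, A., Moldovanu, B., Strack, P., \& Whitmeyer, M. (2024). The extreme points of fusions. arXiv:2409.10779.

\bibitem[Kolotilin et~al.(2022)]{KMZ}
Kolotilin, A., Mylovanov, T., \& Zapechelnyuk, A. (2022). Censorship as optimal persuasion. \emph{Theoretical Economics}, 17, 561--585.

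\bibitem[Weitzman(1979)]{W}
Weitzman, M.~L. (1979). Optimal search for the best alternative. \emph{Econometrica}, 47, 641--654.

\end{thebibliography}

\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Two Deviations}

For feasible $G$, let $O:=\{x:c_G(x)<c_F(x)\}$ be the open subset of $(0,1)$ on which feasibility is slack. Every $x\notin O$ minimizes $c_F(x)-c_G(x)=\int_0^x(F-G)$, so the one-sided derivatives give $G(x)\le F(x)\le G(x-)$. (At $x=0$ or $1$, the missing inequality is trivial.) Thus
\begin{equation}\label{eq:contact}
G(x-)=G(x)=F(x)\qquad\text{for all }x\notin O .
\end{equation}

\begin{lemma}[Spreading]\label{lem:spread}
Let $G\in E_n$. Then $G$ has no atom below $k$, so $u$ is continuous. If $K\subset O$ is a compact interval whose interior has positive mass, then some affine $\ell$ satisfies $\ell\ge u$ on $K$, with equality at every point of $\supp G$ interior to $K$.
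\end{lemma}

\begin{proof}
Let $\gamma$ be $G$ conditioned on $K$. Its mean $\bar x$ is interior to $K$. If $\gamma'$ is any distribution on $K$ with mean $\bar x$, then $G+\epsilon(\gamma'-\gamma)$ is feasible for small $\epsilon>0$: the function $c_G$ is unchanged off $K$ and changes by at most $\epsilon$ on $K$. Hence $\int u\,d\gamma\ge\int u\,d\gamma'$. Let $\ell$ be a supporting line at $\bar x$ of the concave envelope of $u|_K$. Then $\ell\ge u$ on $K$ and $\int u\,d\gamma\ge\ell(\bar x)=\int\ell\,d\gamma$, so $u=\ell$ holds $\gamma$-almost everywhere.

An atom $x<k$ would lie in $O$ by \eqref{eq:contact}. Taking $K$ around it would give $\ell(x)=u(x)<u(x+)\le\ell(x)$. So there is no such atom, $u$ is continuous, and $u=\ell$ on $\supp\gamma$.
\end{proof}

\begin{lemma}[Pooling]\label{lem:pool}
Let $G\in E_n$ and let $x<z$ lie in $\supp G$. On $[x,z]$, the function $u$ lies weakly below its chord from $x$ to $z$.
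\end{lemma}

\begin{proof}
Fix $y\in(x,z)$. Condition $G$ on small neighborhoods of $x$ and of $z$, and let $\gamma$ be the mixture of these two distributions that has mean $y$. For small $\epsilon>0$, the distribution $G+\epsilon(\delta_y-\gamma)$ is a contraction of $G$, so it is feasible. Hence $u(y)\le\int u\,d\gamma$. Now shrink the neighborhoods and use the continuity of $u$.
\end{proof}

\subsection{Existence and Lower Thresholds (Theorem~\ref{thm:main}(a))}

Let $G=U_a$. On $[0,a]$ we have $G=F$ and $c_G=c_F$. By \eqref{eq:demand}, the left derivative of $u$ on $(0,a]$ is
\begin{equation}\label{eq:slope}
u_n'=n(n-1)F^{n-2}f\,H(c_F)+\psi_n(F)\,h(c_F),
\end{equation}
an expression that does not involve $a$. Put $\sigma_n:=\psi_n(F)\,S(c_F)$.

\begin{lemma}\label{lem:test}
$U_1\notin E_n$. For $a\in(0,1)$, we have $U_a\in E_n$ if and only if
\begin{enumerate}[label=(\roman*)]
\item $u_n'$ is nondecreasing on $(0,a]$;
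\item $u_n'(a)\le\sigma_n(a)$;
\item $c_F(a)$ satisfies (A1).
\end{enumerate}
\end{lemma}

\begin{proof}
If $U_1\in E_n$, then $u$ is convex by Lemma~\ref{lem:pool}. But \eqref{eq:slope} is positive on $(0,1)$ and tends to $0$ at $1$.

For $a\in(0,1)$, let $\phi$ equal $u$ on $[0,a]$, and on $[a,1]$ let it be the line through $(a,u(a))$ and $(k_a,u(k_a))$. By \eqref{eq:chord}, the chord of $u$ from $x\in[a,k_a)$ to $k_a$ has slope $\psi(F(a))S(c_G(x))$, and $c_G(x)$ runs over $(0,c_F(a)]$. In particular the line has slope $\sigma_n(a)>0$. So (i) and (ii) say that $\phi$ is convex. Condition (iii) says that $u\le\phi$ on $[a,k_a]$, and hence on $[0,1]$.

If $U_a\in E_n$, apply Lemma~\ref{lem:pool}. Pairs in $[0,a]$ give (i), the pairs $(x,k_a)$ with $x\uparrow a$ give (ii), and the pair $(a,k_a)$ gives (iii). Conversely, under (i)--(iii), every feasible $G'$ satisfies
\begin{equation}\label{eq:verify}
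\int u\,dG'\le\int\phi\,dG'\le\int\phi\,dF=\int\phi\,dG=\int u\,dG,
\end{equation}
because $\phi$ is a convex majorant of $u$, is affine on $[a,1]$, and equals $u$ on $\supp G$.
\end{proof}

\paragraph{Proof of part (a)}
Under $U_0$, demand is maximal at $k=\mu$, so $U_0\in E_n$. Now let $U_a\in E_n$ and $0<b<a$. By Lemma~\ref{lem:test}, $a<1$ and $\phi$ is convex. For $x\in(0,a]$, it follows that $u(y)-u(x)\ge u_n'(x)(y-x)$ for all $y\in\supp U_a$. Integrate over $y>x$ against $U_a$, apply Lemma~\ref{lem:id}, and divide by $c_F(x)$. This gives
\begin{equation}\label{eq:key}
\sigma_n(x)\ge u_n'(x)>\psi_n(F(x))\,h(c_F(x))\qquad\text{for all }x\in(0,a],
\end{equation}
where the second inequality comes from \eqref{eq:slope}. So (ii) holds at $b$. The outer terms show that $h<S$ on $[c_F(a),\mu)$. Thus $S$ decreases there, and (A1) passes from $c_F(a)$ to $c_F(b)$. Condition (i) is inherited from $a$. Hence $U_b\in E_n$. \qed

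\subsection{The Limit Set (Theorem~\ref{thm:main}(b))}\label{app:large}

\paragraph{Step 1: If $G\in E_n$ for infinitely many $n$, then $G$ has no mass in $O\setminus\{k\}$.}
Otherwise some compact interval $K\subset O\cap(0,k)$ has mass in its interior. This mass is atomless by Lemma~\ref{lem:spread}. So the interior of $K$ contains support points $x_1<x_2<x_3$ with $G(x_2)<G(x_3)=:p<1$. Write $x_2=(1-\lambda)x_1+\lambda x_3$. By Lemma~\ref{lem:spread},
\[
\Delta_n:=(1-\lambda)u_n(x_1)+\lambda u_n(x_3)-u_n(x_2)
\]
vanishes whenever $G\in E_n$. On the other hand, $nG(x_j)^{n-1}=O(p^n)$ for $j=1,2$, and $G^n\le p^n$ on $[0,x_3]$. So \eqref{eq:demand} gives
\[
\Delta_n=\beta+\lambda H(c_G(x_3))\,np^{n-1}+O(p^n),
\]
with $\beta$ independent of $n$. If $\beta\ne0$, then $\Delta_n\to\beta$. If $\beta=0$, then $\Delta_n/(np^{n-1})\to\lambda H(c_G(x_3))>0$. In both cases $\Delta_n\ne0$ for all large $n$, a contradiction.

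\paragraph{Step 2: A feasible $G$ with no mass in $O\setminus\{k\}$ is upper censorship.}
If $O$ is empty, then $G=U_1$. By \eqref{eq:contact}, each component $(a,b)$ of $O$ has mass $F(b)-F(a)>0$, so it contains $k$. A nonempty $O$ is therefore a single interval $(a,b)$. Then $G=F$ on $[0,a]$, and all the remaining mass is at $k$. Equality of means gives $k=k_a$.

\paragraph{Step 3: The surviving thresholds.}
We know that $U_0\in E_n$ and $U_1\notin E_n$ for every $n$. Fix $a\in(0,1)$ and put $c=c_F(a)$. Pointwise on $(0,a]$, we have $u_n'\to h(c_F)$ and $\sigma_n\to S(c_F)$.

Suppose $U_a\in E_n$ for infinitely many $n$. Then (iii) is (A1), the limit of (i) gives (A2), and \eqref{eq:key} gives (A3). So $a\in A$.

Conversely, suppose $a\in A$. Then (iii) holds, and (A3) gives (ii) for large $n$. For (i), apply the product rule to \eqref{eq:slope}. As measures on $(0,a]$,
\[
du_n'=n(n-1)F^{n-3}\Bigl[\bigl((n-2)f^2+Ff'\bigr)H(c_F)-2F(1-F)f\,h(c_F)\Bigr]dx+\psi_n(F)\,d(h\circ c_F).
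\]
The last term is nonnegative by (A2). The bracket is positive throughout $(0,a]$ for large $n$, since $f^2H(c_F)\ge(\min f)^2H(c)>0$ and the terms without $n$ are bounded. Hence $U_a\in E_n$ for all large $n$.

The three steps prove that $\lim_nE_n=\{U_a:a\in A\}$. Part (a) then gives the second sentence of (b), and shows that $A$ is an interval. \qed

\subsection{The Endpoint (Theorem~\ref{thm:main}(c))}

Since $A$ is an interval with $0\in A\subseteq[0,1)$, it remains to decide whether $a^M\in A$.

Suppose $a^M\notin A$, and put $c_0=c_F(a^M)<\mu$. Every $c\in(c_0,\mu)$ is admissible. Letting $c\downarrow c_0$ shows that $c_0$ satisfies (A1), (A2), and $h(c_0)\le S(c_0)$. Equality holds: by definition if $c_0=0$, and because $a^M\notin A$ otherwise. So $h(c_0)>0$, which means $c_0<\cbar$. Also $h(c)<S(c)\le S(c_0)$ on $(c_0,\mu)$, and $h=0$ from $\cbar$ on. Thus $H$ is exceptional.

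Conversely, if $H$ is exceptional, then for $c>c_0$,
\[
H(c)-c\,h(c)=c_0\bigl(h(c_0)-h(c)\bigr)+\int_{c_0}^c\bigl(h(t)-h(c)\bigr)\,dt>0 .
\]
So (A3) holds beyond $c_0$ and $S$ decreases there. Hence (A1) and (A2) pass from $c_0$ to every $c>c_0$. As $c_0$ itself fails (A3), we get $A=[0,c_F^{-1}(c_0))$. \qed

\section{Proof of Proposition~\ref{prop:finite}}\label{app:finite}

Throughout, $n$ is large enough that $U_{a^M}\in E_n$.

\subsection{No Other Equilibria (Proposition~\ref{prop:finite}(a))}\label{app:finite-yes}

Take $n$ so large that $w:=nF^{n-1}$ is strictly convex on $[0,1]$, as it is once $(n-2)f^2+Ff'>0$, and that
\begin{equation}\label{eq:largeN}
n(n-1)(1-\cbar)^{n-2}\max f<\psi_n(1-\cbar).
\end{equation}
Let $G\in E_n$ and $\rlow:=r(\cbar)$. Then $u=nG^{n-1}$ on $[0,\rlow]$. Also $G(\rlow)\le1-\cbar$, because $\cbar=c_G(\rlow)\le1-G(\rlow)$.

\paragraph{Step 1: $G$ has no mass in $(\rlow,k)$.}
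Otherwise that interval contains a support point $x$ with $G(x)<G(k-)$. Let $s$ be the slope of the chord of $u$ from $x$ to $k$. By Lemma~\ref{lem:pool}, $u$ lies below this chord. So Lemma~\ref{lem:id} gives $\psi(G(x))S(c_G(x))\le s$, while \eqref{eq:demand} gives
\[
s\le\lim_{y\uparrow k}\frac{u(k)-u(y)}{k-y}=\psi(G(k-))\,h(0).
\]
Hence $S(c_G(x))<h(0)=m$ with $c_G(x)<\cbar$, a contradiction.

\paragraph{Step 2: $G$ has no mass in $O\setminus\{k\}$.}
Suppose a component $(b,b')$ of $O$ has mass below $k$. Let $Z$ be the closure of $(\supp G\cap(b,b'))\setminus\{k\}$ and let $z:=\max Z\le\rlow$. Since $Z$ is infinite, the lines from Lemma~\ref{lem:spread} coincide for all sufficiently large $K\subset(b,b')$. So one line $\ell$ majorizes $u$ on $[b,b']$ and equals $u$ on $Z$, and also at $k$ if $k\in(b,b')$. Its slope $\ell'$ is positive, because $G$ is not constant on $Z$.

For $y\in[b,z]$, let $y'$ be the first point of $Z$ with $y'\ge y$. Then $\ell(y')=u(y')=u(y)\le\ell(y)$, so $y'=y$. Thus $nG^{n-1}=\ell$ on $[b,z]$. By \eqref{eq:contact}, $\ell(b)=w(b)$. Moreover $\ell'\le w'(b)$, since otherwise $G>F$ just to the right of $b$, which violates feasibility.

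Strict convexity of $w$ now gives $G(z)<F(z)\le F(b')=G(b'-)$. So $(z,b')$ carries mass, which must sit at $k$. By \eqref{eq:chord} and $\cbar\le c_G(z)\le1$,
\[
\psi(1-\cbar)\le\frac{\psi(G(z))}{c_G(z)}=\ell'\le w'(b).
\]
As $F(b)=G(b)\le1-\cbar$, this contradicts \eqref{eq:largeN}.

\medskip
By Step~2 of Appendix~\ref{app:large}, $G=U_a$ for some $a$. Step~1 above gives $c_F(a)\ge\cbar$, so (A2) and (A3) hold. If $a>0$, Lemma~\ref{lem:test} gives (A1). Hence $a\le a^M$. The reverse inclusion follows from Theorem~\ref{thm:main}(a). \qed

\subsection{Other Equilibria (Proposition~\ref{prop:finite}(b))}

\paragraph{Construction}
Put $a:=a^M$ and $s:=\psi(F(a))\,m$. By \eqref{eq:aM}, $c^M<\cbar\le c_F(a)$ and $S\ge m$ on $[0,c_F(a)]$. If $a>0$, then also $S(c_F(a))=m$. For $0<\eta<h(0)-m$ and $c\in[0,c_F(a)]$, let
\[
M(c):=\min\Bigl\{m+\eta,\ \min_{[0,c]}S\Bigr\}.
\]
This function is continuous and nonincreasing. It equals $m+\eta$ at $0$ and $m$ from $c^M$ on. It satisfies $M\le S$, and is locally constant wherever $M<S$. Define $p(c)\in[F(a),1)$ and $x(c)$ by
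\[
\psi(p(c))\,M(c)=s,\qquad x(c):=a+\int_c^{c_F(a)}\frac{dt}{1-p(t)} .
\]
Let $G=F$ on $[0,a]$, let $G(x(c))=p(c)$ for $c>0$, and put the remaining mass $1-p(0)>0$ at $k:=x(0)$. Since $p$ is nonincreasing and $x$ is decreasing, $G$ is a distribution function. It is continuous below $k$, and $c_G(x(c))=c$.

Up to the point $x^*:=x(c^M)>a$, which does not depend on $\eta$, we have $c_G=c_{U_a}$. As $\eta\to0$, we have $k\to k_a<1$ and $c_G\to c_{U_a}$ uniformly. Since $c_{U_a}<c_F$ on the compact interval $[x^*,(1+k_a)/2]$, the distribution $G$ is feasible for small $\eta$. It is not upper censorship, because it has no mass in $(a,x^*)$ but has atomless mass $p(0)-F(a)>0$ in $(x^*,k)$.

\paragraph{Equilibrium check}
On $[a,k)$, let
\[
R:=\psi(G)H(c_G)-s\,c_G=\psi(G)\,c_G\,\bigl(S(c_G)-M(c_G)\bigr).
\]
Then $R\ge0$, and $R=0$ at every support point in $(a,k)$. Let $\ell$ be the line of slope $s$ through $(k,u(k))$, and put $e:=\ell-u$. Lemma~\ref{lem:id} becomes
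\[
(1-G(x))\,e(x)=R(x)+\int_{(x,k)}e\,dG\qquad(a\le x<k).
\]
Let $B$ be the maximum of $|e|$ on $\supp G\cap[x^*,k]$. If $B>0$, it is attained at some $x<k$, and then $(1-G(x))B\le(G(k-)-G(x))B$. This is impossible because $G(k-)<1$. So $B=0$, and $e=R/(1-G)\ge0$ on $[a,k)$. Also $e\ge0$ on $[k,1]$, where $u$ is constant.

If $a=0$, take $\phi=\ell$. If $a>0$, then $R(a)=0$ and $s=\sigma_n(a)$. The function equal to $u$ on $[0,a]$ and to $\ell$ on $[a,1]$ is then the function $\phi$ of Lemma~\ref{lem:test}, which is convex because $U_a\in E_n$. In both cases $\phi$ is a convex majorant of $u$, is affine on $[a,1]$, and equals $u$ on $\supp G$. So \eqref{eq:verify} applies, and $G\in E_n$. \qed

\end{document}
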